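\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A variational proof of subwavelength localization\\ in bubbly crystals with a defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small change in the radius of one bubble in a two-dimensional bubbly crystal can trap an acoustic wave at a frequency just inside the subwavelength bandgap. Ammari, Fitzpatrick, Hiltunen and Yu obtained this result, with an asymptotic formula for the frequency, from layer potentials, multipole expansions and Gohberg--Sigal theory. We give a short, self-contained proof based on the Lax--Milgram lemma. Translates of one Dirichlet eigenfunction of the unit cell reduce the problem to finding the zero of a strictly decreasing real function. The proof also shows that the mode is unique, gives explicit ranges of radii for the dilute and non-dilute regimes, and supplies a prefactor that is needed for the formula to hold uniformly in the contrast.
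\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35J05, 35P15, 35C20.

\smallskip
\noindent\textbf{Keywords.} bubble, subwavelength bandgap, defect mode, weak coupling, variational method.

\section{Introduction}

An air bubble in water resonates at a wavelength much larger than its diameter, because the ratio $\delta$ of the two densities is small. A periodic array of bubbles therefore has a bandgap at frequencies far below those of Bragg scattering \cite{bandgap}. A defect which moves a frequency into this gap acts as a cavity of subwavelength size.

In \cite{AFHY}, Ammari, Fitzpatrick, Hiltunen and Yu considered a square array of disks of radius $R$, one of which is given the radius $R+\eps$. Their main theorem states that a mode appears above the first band if $R$ is small and $\eps<0$, or if $R$ is close to $1/2$ and $\eps>0$. It also gives the distance from its frequency to the band, which is exponentially small in $1/|\eps|$. The proof replaces the defect by fictitious sources and computes these with Bessel functions. It then expands the inverse of a quasi-periodic boundary integral operator about a pole and applies Gohberg--Sigal theory.

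Later work treats line defects \cite{line}, defects in the material parameters \cite{anderson}, and size defects in finite chains \cite{chain}. In \cite{resolvent}, general non-periodic arrays are approximated by a discrete capacitance operator. The error there is of the order of a power of $\delta$, so it does not resolve the exponentially small distance above. We know of no other proof of the theorem of \cite{AFHY}.

The aim of this paper is to give an elementary one. It rests on two observations. First, in two dimensions a dilation preserves the Dirichlet integral. If we dilate the defect bubble back to its original size, the large part of the energy is therefore unchanged, and the defect becomes a perturbation of size $O(\eps)$, uniformly in $\delta$. Second, the top of the first band is the lowest Dirichlet eigenvalue of the unit cell. Copies of its eigenfunction, placed in the unperturbed cells, span a space on which the quadratic form of the problem is negative throughout the gap, and which does not see the defect. The form is positive on functions with zero mean on every bubble. Only one dimension is left, and so the problem becomes one real equation.

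Several ingredients come from earlier work. The Dirichlet description of the band edge is due to Ammari, Lee and Zhang \cite{ALZ}. Splitting off the means over the resonators is the basis of the variational methods in \cite{FA,resolvent}. Eliminating a subspace on which the form is negative is the idea behind the min-max principle in spectral gaps \cite{DES}, and the change of sign in Lemma~\ref{lem:scalar} is known as $T$-coercivity \cite{BCZ}. The change of variables and the identity in Subsection~\ref{sec:proof} are classical tools of shape calculus \cite{HP}. The logarithmic divergence behind the exponential law, also used in \cite{AFHY}, is familiar from weakly coupled Schr\"odinger operators \cite{Simon}; see \cite{PLAJ} for a variational existence proof in the gaps of periodic potentials. We use only textbook results without proof. In particular, we prove that the band edge is non-degenerate, which \cite[Lemma 2]{AFHY} states without proof.

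Our formula \eqref{eq:main} contains a factor $\sqrt\delta$ which is absent from \cite{AFHY}. It implies the formula printed there whenever $|\eps|\ln^2\delta$ is bounded, and in particular for fixed $\delta$ as $\eps\to0$. Outside this range the printed error term is too small, and \eqref{eq:main} corrects it (Corollary~\ref{cor}).

The paper is organized as follows. Section~\ref{sec:prelim} contains the scalar reduction and describes the top of the first band. In Section~\ref{sec:defect} we derive the equation for the defect frequency, and in Section~\ref{sec:modes} we solve it. Section~\ref{sec:end} contains concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{A scalar reduction}

Forms are linear in their first argument, and we write $h[u]=h(u,u)$. The following lemma will be used twice, in the unit cell and in the whole plane.

\begin{lem}\label{lem:scalar}
Let $q,m$ be bounded Hermitian forms on a Hilbert space $H$, with $m[u]>0$ for $u\neq0$, and put $h_\lambda=q-\lambda m$. Let $M\ne0$ be a bounded linear functional whose kernel is a direct sum $W\oplus N$ of closed subspaces. Suppose that, for each $\lambda$ in an open interval, $h_\lambda$ is coercive on $W$ and $-h_\lambda$ is coercive on $N$. Then for each such $\lambda$ there is exactly one pair $(u_\lambda,t(\lambda))$ with
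\begin{equation}\label{eq:pair}
M(u_\lambda)=1,\qquad h_\lambda(u_\lambda,\varphi)=t(\lambda)\overline{M(\varphi)}\quad\text{for all }\varphi\in H.
\end{equation}
The function $t$ is real and smooth, and $t'(\lambda)=-m[u_\lambda]<0$. The equation $h_\lambda(u,\cdot)=0$ has a non-trivial solution if and only if $t(\lambda)=0$, and its solutions are then the multiples of $u_\lambda$. If $N=\{0\}$, then $t(\lambda)=\min\{h_\lambda[u]:M(u)=1\}$.
\end{lem}

\begin{proof}
For $w\in W$ and $y\in N$ we have
\begin{equation}\label{eq:flip}
\re h_\lambda(w+y,w-y)=h_\lambda[w]-h_\lambda[y].
\end{equation}
Thus $h_\lambda$ becomes coercive on $\ker M$ when the isomorphism $w+y\mapsto w-y$ is applied to its second argument. By the Lax--Milgram lemma, $h_\lambda$ defines an isomorphism from $\ker M$ to its antidual. Hence exactly one $u_\lambda$ satisfies $M(u_\lambda)=1$ and $h_\lambda(u_\lambda,\cdot)=0$ on $\ker M$, and it is smooth in $\lambda$. This is \eqref{eq:pair}, with $t(\lambda)=h_\lambda[u_\lambda]$. Since $\p_\lambda u_\lambda\in\ker M$, differentiation gives $t'=-m[u_\lambda]$. A solution of $h_\lambda(u,\cdot)=0$ differs from $M(u)u_\lambda$ by an element of $\ker M$, which must vanish by injectivity. Finally, $h_\lambda[u_\lambda+w]=t(\lambda)+h_\lambda[w]$ for $w\in W$.
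\end{proof}

\subsection{Bubbly crystals and the Floquet transform}

Let $Y=(-1/2,1/2)^2$, let $D$ be the disk of radius $R<1/2$ about the origin, and let $\C=\bigcup_{n\in\Z^2}(D+n)$. As in \cite{AFHY}, both wave speeds equal $1$. Put $a=1/\delta$ in $\C$ and $a=1$ elsewhere. The Helmholtz equations and the transmission conditions at frequency $\omega$ together read $\nabla\cdot a\nabla u+\omega^2au=0$. The corresponding form is
$$
h_\lambda=q-\lambda m,\qquad q(u,\varphi)=\int_{\R^2}a\nabla u\cdot\nabla\bar\varphi,\qquad m(u,\varphi)=\delta\int_{\R^2}au\bar\varphi,\qquad \lambda=\frac{\omega^2}{\delta}.
$$
We use the norm $\|u\|^2=q[u]+\int|u|^2$. An index $Y$ on a form or on the norm restricts the integrals to $Y$. From now on, $M(u)$ is the mean of $u$ over $D$.

\emph{Throughout, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $R$, and $\delta$ and $|\eps|$ are smaller than a constant depending only on $R$.}

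The Poincar\'e inequalities in $D$ and in $Y$ give $P=P(R)$ such that $\int_Ya|w|^2\le Pq^Y[w]$ whenever $M(w)=0$. Put $\omega_0=(8P)^{-1/2}$ and $\lambda_0=\omega_0^2/\delta$. Then
\begin{equation}\label{eq:poincare}
\lambda m^Y[w]\le\tfrac18q^Y[w]\quad\text{and}\quad \|w\|_Y^2\le Cq^Y[w]\qquad\text{if }M(w)=0\text{ and }\lambda<\lambda_0.
\end{equation}

For $\alpha\in BZ=\R^2/2\pi\Z^2$, let $H^1_\alpha$ consist of the restrictions to $Y$ of functions $u\in H^1_{\rm loc}(\R^2)$ with $u(x+n)=e^{i\alpha\cdot n}u(x)$. The Floquet transform $(\F f)^\alpha=\sum_ne^{i\alpha\cdot n}f(\cdot-n)$ maps $H^1(\R^2)$ onto the square-integrable families $\alpha\mapsto f^\alpha\in H^1_\alpha$, and (see \cite{Kuchment})
\begin{equation}\label{eq:floquet}
f=\frac1{(2\pi)^2}\int_{BZ}(\F f)^\alpha\,d\alpha,\qquad
h_\lambda(f,\varphi)=\frac1{(2\pi)^2}\int_{BZ}h^Y_\lambda\big((\F f)^\alpha,(\F\varphi)^\alpha\big)\,d\alpha .
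\end{equation}
The Bloch frequencies $\omega_1^\alpha\le\omega_2^\alpha\le\cdots$ are those at which $h_\lambda^Y$ has a kernel on $H^1_\alpha$. We write $\omega^*=\max_\alpha\omega_1^\alpha$, $\alpha^*=(\pi,\pi)$, and $\alpha=\alpha^*+\beta$ with $\beta\in[-\pi,\pi]^2$.

\subsection{The edge of the subwavelength bandgap}

Let $\lambda^*$ be the minimum of $q^Y/m^Y$ on $H^1_0(Y)$. This eigenvalue is simple and has a positive eigenfunction $v$, which we normalize by $M(v)=1$. Let $V$ be the function that equals $1$ on $D$, is harmonic in $Y\setminus\overline D$, and vanishes on $\p Y$. With $\nu$ the outward normal, put
$$
\psi=\p_\nu V|_+\ \text{ on }\p D,\qquad \Capa=q^Y[V]=-\int_{\p D}\psi,\qquad S(R)=R\|\psi\|^2_{L^2(\p D)}-2\Capa .
$$
Both $v$ and $V$ have the symmetries of the square, and
\begin{equation}\label{eq:anti}
h^Y_{\lambda^*}(v,\varphi)=0,\qquad q^Y(V,\varphi)=-\int_{\p D}\psi\bar\varphi\qquad\text{for all }\varphi\in H^1_{\alpha^*}.
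\end{equation}
Indeed, these identities hold for $\varphi\in H^1_0(Y)$. Neither changes if $\varphi$ is replaced by the average of the four functions $\varphi(\pm x_1,\pm x_2)$, and this average vanishes on $\p Y$ when $\varphi\in H^1_{\alpha^*}$. The second identity says that $V$ is the $\alpha^*$-quasi-periodic single layer potential of $\psi$. As $V=1$ on $\p D$, our $\psi$ and $\Capa$ are the quantities $\psi_{\alpha^*}$ and $\Capa_{D,\alpha^*}$ of \cite{AFHY}.

\begin{lem}\label{lem:limit}
We have $\|v-V\|_Y=O(\sqrt\delta)$, $m^Y[v]=\pi R^2+O(\sqrt\delta)$ and $\lambda^*=\Capa/(\pi R^2)+O(\sqrt\delta)$.
\end{lem}

\begin{proof}
Testing with $V$ gives $\lambda^*\le\Capa/(\pi R^2)$, so we may assume $\lambda^*+1<\lambda_0$. The function $z=v-V$ has $M(z)=0$. By \eqref{eq:poincare} and \eqref{eq:anti},
$$
c\|z\|_Y^2\le h^Y_{\lambda^*}[z]=-h^Y_{\lambda^*}(V,z)=\int_{\p D}\psi z+\lambda^*\delta\int_{Y\setminus D}Vz\le C\sqrt\delta\,\|z\|_Y,
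$$
because $\|z\|_{L^2(\p D)}\le C\|\nabla z\|_{L^2(D)}\le C\sqrt\delta\|z\|_Y$. This proves the first estimate. The others follow, since $m^Y[V]=\pi R^2+O(\delta)$ and $\lambda^*=q^Y[v]/m^Y[v]$.
\end{proof}

By \eqref{eq:poincare}, Lemma~\ref{lem:scalar} applies to $h^Y_\lambda$ on $H^1_\alpha$ for $\lambda<\lambda_0$, with $N=\{0\}$. Denote the resulting pair by $(u^\alpha_\lambda,T(\alpha,\lambda))$. By \eqref{eq:anti}, it equals $(v,0)$ at $(\alpha^*,\lambda^*)$. We always write $s=\lambda-\lambda^*$.

\begin{lem}\label{lem:edge}
There is $\gamma=\gamma(\delta)\in[c,C]$ such that, for all $\beta$ and $|s|\le1$,
\begin{align}
\|u^\alpha_\lambda-v\|_Y&\le C(|\beta|+|s|),\label{eq:lip}\\
-T(\alpha,\lambda)&\ge c(s+|\beta|^2)\qquad\text{if }s\ge0,\label{eq:lower}\\
-T(\alpha,\lambda)&=m^Y[v]\big(s+\tfrac12\gamma|\beta|^2\big)+O\big((|s|+|\beta|^2)^{3/2}\big).\label{eq:taylor}
\end{align}
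\end{lem}

\begin{proof}
Fix a smooth real vector field $\theta$ with $\theta=0$ on $D$ and $\theta(x)=x$ near $\p Y$. Multiplication by $e^{i\beta\cdot\theta}$ maps $H^1_{\alpha^*}$ onto $H^1_\alpha$ and preserves $M$. This map and its inverse have norm at most $C$. It turns $h^Y_\lambda$ into a form on the fixed space $H^1_{\alpha^*}$ which is a polynomial in $(\beta,s)$. The coefficients have norm at most $C$, and the form is coercive on $\ker M$ with constant $c$. Hence $e^{-i\beta\cdot\theta}u^\alpha_\lambda$ and $T$ are smooth in $(\beta,s)$, with derivatives of order at most three bounded by $C$. This gives \eqref{eq:lip}.

Next, let $\eta\ge0$ be a non-zero smooth function, radial about $(1/2,0)$ and supported within distance less than $1/2-R$ of this point. Lemma~\ref{lem:limit}, Green's formula and Hopf's lemma give
$$
\kappa:=h^Y_{\lambda^*}(\eta,v)=\int_{\p Y}\eta\,\p_\nu V+O(\sqrt\delta)\le-c .
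$$
The function $\varphi(x)=\eta(x_1,x_2)+e^{-i\alpha_1}\eta(-x_1,x_2)$ belongs to $H^1_\alpha$ and vanishes on $D$. Since $v$ is even in $x_1$, we have $h^Y_{\lambda^*}(\varphi,v)=\kappa(1+e^{-i\alpha_1})$. The minimum property of $T$ now yields
$$
T(\alpha,\lambda^*)\le\inf_{\zeta\in\mathbb C}h^Y_{\lambda^*}[v+\zeta\varphi]
\le\inf_{\zeta\in\mathbb C}\Big(2\kappa\re\big(\zeta(1+e^{-i\alpha_1})\big)+C|\zeta|^2\Big)
=-\frac{\kappa^2}{C}|1+e^{-i\alpha_1}|^2\le-c\beta_1^2 .
$$
The same holds with $\beta_2$. As $\p_\lambda T=-m^Y[u^\alpha_\lambda]\le-\pi R^2$ by the Cauchy--Schwarz inequality, \eqref{eq:lower} follows.

Finally, $T$ is invariant under $\beta\mapsto(-\beta_1,\beta_2)$ and $\beta\mapsto(\beta_2,\beta_1)$. At $(\alpha^*,\lambda^*)$ its gradient in $\beta$ therefore vanishes, and its Hessian in $\beta$ has the form $-m^Y[v]\gamma\,\Id$. Taylor's formula gives \eqref{eq:taylor}, and \eqref{eq:lower} gives $\gamma\ge c$.
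\end{proof}

Since $v\in H^1_\alpha$ for every $\alpha$, we have $(\omega_1^\alpha)^2/\delta\le\lambda^*$. By Lemma~\ref{lem:scalar}, this number is the only zero of $T(\alpha,\cdot)$ below $\lambda_0$. Hence $\omega^*=\omega_1^{\alpha^*}=\sqrt{\delta\lambda^*}$, and $(\omega^*,\omega_0)$ contains no Bloch frequency. The implicit function theorem and \eqref{eq:taylor} give
\begin{equation}\label{eq:cdelta}
\omega_1^\alpha=\omega^*-\tfrac12c_\delta|\alpha-\alpha^*|^2+o(|\alpha-\alpha^*|^2),\qquad c_\delta=\frac{\delta\gamma}{2\omega^*}.
\end{equation}
This expansion is the definition of $c_\delta$ in \cite{AFHY}. Both $\omega^*$ and $c_\delta$ lie between $c\sqrt\delta$ and $C\sqrt\delta$.

\section{Variational representation for bubbly crystals with a defect}\label{sec:defect}

\subsection{Problem formulation}

Replace the central bubble $D$ by the concentric disk $D_d$ of radius $R+\eps$, and call the new crystal $\C_d$. We seek non-trivial solutions $u\in H^1(\R^2)$ of
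\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u+\omega^2u=0&\text{in }\R^2\setminus\p\C_d,\\
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_-&\text{on }\p\C_d .
\end{cases}
\end{equation}
Fix $\xi\in C_c^\infty(Y;\R^2)$ with $\xi(x)=x/R$ on $D$. The diffeomorphism $\Phi(x)=x+\eps\xi(x)$ maps $\C$ onto $\C_d$. Put $J=\det\Phi'$ and $A=J(\Phi')^{-1}(\Phi')^{-T}$. After this change of variables, the weak form of \eqref{eq:problem} is $h^\eps_\lambda(u\circ\Phi,\cdot)=0$, where
$$
h^\eps_\lambda(u,\varphi)=\int_{\R^2}a\big(A\nabla u\cdot\nabla\bar\varphi-\lambda\delta Ju\bar\varphi\big).
$$
On $D$ the map $\Phi$ is a dilation, so $A=\Id$ there. The perturbation $d_\lambda=h^\eps_\lambda-h_\lambda$ is thus
\begin{equation}\label{eq:d}
d_\lambda(u,\varphi)=\int_{Y\setminus D}(A-\Id)\nabla u\cdot\nabla\bar\varphi-\lambda\,m^Y\big((J-1)u,\varphi\big).
\end{equation}
In particular, for $0\le s\le1$,
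\begin{equation}\label{eq:dbound}
|d_\lambda(u,\varphi)|\le C|\eps|\,\|u\|_Y\|\varphi\|_Y,\qquad d_\lambda[v]=b+O(|\eps|s),\qquad\text{where } b:=d_{\lambda^*}[v].
\end{equation}

\subsection{The scalar equation for the defect frequency}

Extend $v$ by zero outside $Y$. In $H^1(\R^2)$, define the closed subspaces
$$
W=\{w:\ w\text{ has mean zero on every }D+n\},\qquad
N=\Big\{\sum_{n\neq0}y_n\,v(\cdot-n):\ (y_n)\in\ell^2\Big\}.
$$
Taking for $y_n$ the mean of a given function over $D+n$ shows that $\ker M=W\oplus N$.

Let $\lambda^*<\lambda<\lambda_0$. We have $A\ge\frac12\Id$ and $0<J\le2$, so summing \eqref{eq:poincare} over the cells gives
\begin{equation}\label{eq:W}
h^\eps_\lambda[w]\ge\tfrac12q[w]-2\lambda m[w]\ge c\|w\|^2,\qquad w\in W.
\end{equation}
Elements of $N$ vanish in $Y$ and are multiples of the Dirichlet eigenfunction in each other cell. Hence
\begin{equation}\label{eq:N}
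-h^\eps_\lambda[y]=-h_\lambda[y]=s\,m[y]\ge cs\|y\|^2,\qquad y\in N.
\end{equation}
So Lemma~\ref{lem:scalar} applies to $h^\eps_\lambda$. Denoting the resulting pair by $(U^\eps_\lambda,t_\eps(\lambda))$, we obtain the following.

\begin{prop}\label{prop:scalar}
The function $t_\eps$ is smooth and strictly decreasing on $(\lambda^*,\lambda_0)$. For $\omega\in(\omega^*,\omega_0)$, problem \eqref{eq:problem} has a non-trivial solution if and only if $t_\eps(\omega^2/\delta)=0$. The solution is then unique up to a constant factor.
\end{prop}

\subsection{Floquet transform of the unperturbed solution}

For $\eps=0$ the pair can be computed. For $0<s\le1$, put
$$
g=g(\lambda)=\frac1{(2\pi)^2}\int_{BZ}\frac{d\alpha}{-T(\alpha,\lambda)} .
$$
Lemma~\ref{lem:edge} gives $c\le g\le C/s$.

\begin{prop}\label{prop:free}
For $0<s\le1$,
\begin{equation}\label{eq:free}
t_0(\lambda)=-\frac1g,\qquad \|U^0_\lambda-v\|_Y\le\frac Cg,\qquad g=\frac{\ln(1/s)}{2\pi\gamma\,m^Y[v]}+O(1).
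\end{equation}
\end{prop}

\begin{proof}
Let $G\in H^1(\R^2)$ have Floquet transform $-u^\alpha_\lambda/T(\alpha,\lambda)$. By \eqref{eq:pair} and \eqref{eq:floquet}, we have $M(G)=g$ and $h_\lambda(G,\varphi)=-\overline{M(\varphi)}$ for all $\varphi$. Uniqueness gives $U^0_\lambda=G/g$ and $t_0=-1/g$. By \eqref{eq:lip} and \eqref{eq:lower},
$$
\|G-gv\|_Y\le C\int_{[-\pi,\pi]^2}\frac{|\beta|+s}{s+|\beta|^2}\,d\beta\le C .
$$
By \eqref{eq:lower} and \eqref{eq:taylor}, the integrand defining $g$ differs from $\big(m^Y[v](s+\frac12\gamma|\beta|^2)\big)^{-1}$ by $O(1/|\beta|)$, which is integrable. Polar coordinates then give
$$
g=\frac1{2\pi m^Y[v]}\int_0^\pi\frac{r\,dr}{s+\frac12\gamma r^2}+O(1)=\frac{\ln(1/s)}{2\pi\gamma\,m^Y[v]}+O(1).\qedhere
$$
\end{proof}

\section{Subwavelength localized modes}\label{sec:modes}

\subsection{The frequency of the localized mode}

We first compare $t_\eps$ with $t_0$. Although \eqref{eq:N} degenerates at the band edge, the comparison is uniform, because it uses only the sign of the form on $N$.

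\begin{prop}\label{prop:compare}
For $0<s\le1$,
\begin{equation}\label{eq:compare}
t_\eps(\lambda)=b-\frac1g+O\Big(\frac{|\eps|}g+\eps^2\Big).
\end{equation}
\end{prop}

\begin{proof}
We drop the subscript $\lambda$ and write $U^\eps-U^0=w+y$ with $w\in W$ and $y\in N$. By \eqref{eq:pair}, we have $h^\eps(w+y,\varphi)=-d(U^0,\varphi)$ for $\varphi\in\ker M$. Take $\varphi=w-y$, and recall that $y=0$ in $Y$. Since $\|U^0\|_Y\le C$ by \eqref{eq:free}, the relations \eqref{eq:flip} and \eqref{eq:dbound}--\eqref{eq:N} give
$$
c\|w\|^2\le h^\eps[w]-h^\eps[y]=-\re d(U^0,w)\le C|\eps|\,\|w\| .
$$
Thus $\|U^\eps-U^0\|_Y\le C|\eps|$. Using \eqref{eq:pair} for both forms, and then \eqref{eq:dbound} and \eqref{eq:free}, we find
$$
t_\eps-t_0=h^\eps(U^\eps,U^0)-h(U^\eps,U^0)=d(U^\eps,U^0)=d[v]+O\big(|\eps|/g+\eps^2\big).
$$
Finally, $d[v]=b+O(|\eps|s)$ and $s\le C/g$.
\end{proof}

The number $b$ is evaluated in the next lemma, which we prove in Subsection~\ref{sec:proof}.

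\begin{lem}\label{lem:sign}
\begin{itemize}
\item[(i)] We have $b=\eps S(R)/R+O(|\eps|\sqrt\delta+\eps^2)$.
\item[(ii)] We have $S(R)<0$ for $R<1/(2\sqrt e)$, and $S(R)>0$ for $1/\sqrt{2e}<R<1/2$.
\end{itemize}
\end{lem}

Suppose that $S(R)\ne0$ and $\eps\neq0$. Then $b$ has the sign of $\eps S(R)$, and $c|\eps|\le|b|\le C|\eps|$. As $s\downarrow0$ we have $g\to\infty$, so \eqref{eq:compare} shows that $t_\eps$ has the sign of $b$ near $\lambda^*$. At $s=1$ we have $g\le C$, so $t_\eps(\lambda^*+1)\le-c+C|\eps|<0$. Since $t_\eps$ is strictly decreasing, it has no zero in $(\lambda^*,\lambda_0)$ if $b<0$. If $b>0$ it has exactly one, and there $0<s<1$.

At this zero, \eqref{eq:compare} reads $1/g=b(1+O(|\eps|))$. Therefore
$$
g=\frac1b+O(1)=\frac R{\eps S(R)}+O\Big(\frac{\sqrt\delta}{|\eps|}+1\Big).
$$
Inserting this in \eqref{eq:free} and using Lemma~\ref{lem:limit}, we get
$$
\ln s=-\frac{2\pi^2\gamma R^3}{\eps S(R)}+O\Big(\frac{\sqrt\delta}{|\eps|}+1\Big).
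$$
By \eqref{eq:cdelta}, $\gamma=2c_\delta\omega^*/\delta$. The frequency $\omega^\eps=\sqrt{\delta(\lambda^*+s)}$ satisfies $\omega^\eps-\omega^*=\delta s/(\omega^\eps+\omega^*)$, which lies between $c\sqrt\delta\,s$ and $C\sqrt\delta\,s$. Together with Proposition~\ref{prop:scalar}, this proves the main result.

\begin{thm}\label{thm}
Let $0<R<1/2$ and $S(R)\neq0$. There are $\delta_0,\eps_0,\omega_0>0$, depending only on $R$, such that the following holds for $0<\delta<\delta_0$ and $0<|\eps|<\eps_0$.

If $\eps S(R)>0$, there is exactly one frequency $\omega^\eps\in(\omega^*,\omega_0)$ at which \eqref{eq:problem} has a non-trivial solution in $H^1(\R^2)$. This frequency lies in the bandgap, the solution is unique up to a constant factor, and
\begin{equation}\label{eq:main}
\omega^\eps-\omega^*=\sqrt\delta\,\exp\left(-\frac{4\pi^2c_\delta\,\omega^*R^3}{\delta\eps\big(R\|\psi_{\alpha^*}\|^2_{L^2(\p D)}-2\Capa_{D,\alpha^*}\big)}+O\Big(\frac{\sqrt\delta}{|\eps|}+1\Big)\right),
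\end{equation}
where the implied constant depends only on $R$. If $\eps S(R)<0$, there is no such frequency. The condition $\eps S(R)>0$ holds in both of the following cases:
\begin{itemize}
\item[(i)] $R<1/(2\sqrt e)\approx0.303$ and $\eps<0$ (dilute regime);
\item[(ii)] $R>1/\sqrt{2e}\approx0.429$ and $\eps>0$ (non-dilute regime).
\end{itemize}
\end{thm}

We now recover the formula in the form given in \cite[Theorem 3]{AFHY}.

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thm}, let $\eps S(R)>0$ and $|\eps|\ln^2\delta\le K$. Then
\begin{equation}\label{eq:printed}
\omega^\eps-\omega^*=\exp\left(-\frac{4\pi^2c_\delta\,\omega^*R^3}{\delta\eps S(R)}+O\Big(\frac1{|\eps\ln\delta|}+1\Big)\right),
\end{equation}
with an implied constant depending only on $R$ and $K$. Along a sequence with $\delta\to0$ and $|\eps|\ln^2\delta\to\infty$, formula \eqref{eq:printed} holds with no fixed constant.
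\end{cor}

\begin{proof}
Put $E=1/|\eps\ln\delta|+1$. Since $\sqrt\delta/|\eps|+1\le CE$, formula \eqref{eq:main} shows that \eqref{eq:printed} is equivalent to $|\ln\delta|=O(E)$. In the first case $|\ln\delta|\le KE$. In the second, $E/|\ln\delta|\to0$.
\end{proof}

\begin{rmk}
The factor $\sqrt\delta$ is the scale of the whole first band, so it is natural that $\omega^\eps-\omega^*$ carries it. For fixed $\delta$ it is a constant, and it does not affect the exponential rate found in \cite{AFHY}.
\end{rmk}

\begin{rmk}
The computations in \cite{AFHY} place a zero of $S$ at $R\approx0.326$, between the two thresholds of Lemma~\ref{lem:sign}. Theorem~\ref{thm} also applies in that intermediate range, wherever $S(R)\ne0$.
\end{rmk}

\subsection{Proof of Lemma \ref{lem:sign}}\label{sec:proof}

\noindent\textbf{Proof of (i).} We have
$$
A=\Id+\eps\big((\dv\xi)\Id-\xi'-\xi'^T\big)+O(\eps^2),\qquad J=1+\eps\dv\xi+O(\eps^2),
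$$
and $\dv\xi=2/R$ on $D$. By Lemma~\ref{lem:limit}, replacing $v$ by $V$ and $\lambda^*$ by $\Capa/(\pi R^2)$ in \eqref{eq:d} changes $b$ by $O(|\eps|\sqrt\delta)$. Hence
$$
b=\eps\int_{Y\setminus D}\big(|\nabla V|^2\dv\xi-2\,\xi'\nabla V\cdot\nabla V\big)-\frac{2\eps}R\Capa+O(|\eps|\sqrt\delta+\eps^2).
$$
Because $V$ is harmonic, the integrand is the divergence of $|\nabla V|^2\xi-2(\xi\cdot\nabla V)\nabla V$. This field vanishes near $\p Y$. On $\p D$, where $\xi=\nu$ and $\nabla V=\psi\nu$, it equals $-\psi^2\nu$. The integral is therefore $\|\psi\|^2_{L^2(\p D)}$, which proves (i). \qed

\medskip
\noindent\textbf{Proof of (ii).} On $\p Y$ we have $1/2\le|x|\le1/\sqrt2$. The maximum principle gives
$$
\frac{\ln(2|x|)}{\ln(2R)}\le V(x)\le\frac{\ln(\sqrt2|x|)}{\ln(\sqrt2R)}\qquad\text{in }Y\setminus D,
$$
with equality on $\p D$. Comparing normal derivatives there, we obtain
$$
\frac1{|\ln(\sqrt2R)|}\le-R\psi\le\frac1{|\ln(2R)|}.
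$$
In particular $\psi<0$, so $S(R)=\int_{\p D}|\psi|\,(R|\psi|-2)$. The integrand is negative if $|\ln(2R)|>1/2$ and positive if $|\ln(\sqrt2R)|<1/2$. These are the two stated ranges. \qed

\section{Concluding remarks}\label{sec:end}

Existence, uniqueness and the position of the defect frequency all follow from the single estimate \eqref{eq:compare} for a monotone function. The number $b$ in that estimate is, to first order, the shift of the lowest Dirichlet eigenvalue of the central cell, multiplied by $m^Y[v]$. A small change of radius therefore traps a wave above the first band when it raises this eigenvalue, which explains both regimes at once. The argument uses the reflection symmetries of the cell to identify the band edge. It does not treat a radius with $S(R)=0$, where the second-order term in $\eps$ would be needed.

\end{document}
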